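# The asymptotic probability that a random graph is not even-degenerate

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $p\in(0,1)$ we determine, up to a factor $1+o(1)$, the probability that $G(n,p)$ is not even-degenerate. In particular, it is $e^{-\Theta(n)}$. This answers a question of Janzer and Yip and improves the bound $e^{-\Omega(n/\log\log n)}$ of Chao and Reed. The formula extends to sparse random graphs and gives a sharp threshold at $p=(\log n+\log\log n)/(2n)$. The main tool is a deterministic characterization of the parity patterns realized by vertex orderings of a dense pseudorandom graph.

## 1. Introduction

A graph is *even-degenerate* if its vertices can be ordered as $v_1,\dots,v_n$ so that every $v_i$ with $i>2$ has an even number of earlier neighbours. Let $F(n,p)$ be the probability that $G(n,p)$ is not even-degenerate.

**Previous results.** Answering a question of Alon, Janzer and Yip [JY] proved that $F(n,1/2)=e^{-\Theta(n)}$, and asked whether the same holds for other $p$. For fixed $p$, Chao, Dong and Xu [CDX] proved $F(n,p)\le e^{-\Omega(n^{1/2-\alpha})}$ for every $\alpha>0$. The best previous bound for general fixed $p$ is $e^{-\Omega(n/\log\log n)}$, due to Chao and Reed [CR].

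**New results.** Consider two properties of a graph $G$ with at least four vertices.

- **(A)** $G$ has at least two isolated edges, or it has one isolated edge and $e(G)$ is even.
- **(B)** All degrees of $G$ are odd, except that there may be one isolated vertex.

Each prevents even-degeneracy. Under (A), two components have an odd number of edges, and in any ordering each of them contains a vertex with an odd number of earlier neighbours. Under (B), the last non-isolated vertex violates the condition.

We show that these two obstructions account for almost all failures. Put $q=1-p$ and
$$
\mu=\binom n2pq^{2n-4},\qquad
\nu=\begin{cases}2^{1-n}&n\text{ even},\\ nq^{n-1}2^{2-n}&n\text{ odd}.\end{cases}
$$

**Theorem 1.** *For every fixed $p\in(0,1)$,*
$$F(n,p)=(1+o(1))\left(\frac\mu2+\nu\right).$$

Thus $F(n,p)^{1/n}$ tends to $\max\{q^2,1/2\}$ along even $n$, and to $\max\{q^2,q/2\}$ along odd $n$. The theorem also sharpens [JY] at $p=1/2$, where it gives $F\sim2^{1-n}$ for even $n$ and $F\sim2n^24^{-n}$ for odd $n$.

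Theorem 1 is a special case of the following.

**Theorem 2.** *Let $\kappa=10^{-4}$. Uniformly for $\frac{\log n}{2n}\le p\le1-n^{-\kappa}$,*
$$F(n,p)=(1+o(1))\left(1-e^{-\mu}\left(1+\frac\mu2\right)+\nu\right).$$
*Conditioned on not being even-degenerate, $G(n,p)$ satisfies (A) or (B) with probability $1-o(1)$.*

In particular, if $p=(\log n+\log\log n+x)/(2n)$ with $x$ fixed, then $\mu\to e^{-x}/4$, so
$$\mathbb P\big(G(n,p)\text{ is even-degenerate}\big)\to\left(1+\frac{e^{-x}}8\right)\exp\left(-\frac{e^{-x}}4\right).$$

Both theorems rest on a deterministic result. A *labelled graph* is a pair $(H,\lambda)$ with $\lambda:V(H)\to\mathbb F_2$. We use the following terms, with all congruences modulo 2.

- An ordering is *valid* if the number of earlier neighbours of each $v$ is congruent to $\lambda(v)$.
- $(H,\lambda)$ is *good* if it has a valid ordering.
- $(H,\lambda)$ is *balanced* if $\sum_v\lambda(v)\equiv e(H)$.
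- A vertex $v$ is *active* if $\lambda(v)=0$, and *terminal* if $\lambda(v)\equiv\deg v$.

For $0<\delta\le1/2$, call an $n$-vertex graph *$\delta$-mixed* if $n\ge\delta^{-800}$ and the edge density between any two disjoint sets of at least $\delta^{800}n$ vertices lies in $[\delta,1-\delta]$.

**Theorem 3.** *Let $H$ be a $\delta$-mixed $n$-vertex graph with minimum degree at least $\delta n$. Then $(H,\lambda)$ is good if and only if it is balanced and has an active vertex and a different terminal vertex.*

Valid orderings correspond to acyclic orientations with prescribed in-degree parities. The necessary conditions in Theorem 3 were studied by Gravier, Petiteau and Sivignon [GPS], who proved them sufficient for cylinders and large tori.

**Method and credit.** To prove Theorem 3, we cover almost all of $H$ by a chain of small independent sets with prescribed adjacencies between nearby sets. We remove the uncovered vertices, sweep along the chain, and finish in an absorber of constant size. Sparse random graphs are reduced to Theorem 3 by contracting induced trees modulo 2. The proof of Theorem 1 does not need that reduction (Section 5).

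The labelled formulation and the absorber come from [CR]. Janzer and Yip [JY] used deterministic criteria and chains of gadgets for the weaker property of even-decomposability. We also use the greedy embedding method of Erdős and Hajnal [EH] and the depth-first search method for long paths (see [K]). For related work on reductions of parity orientation problems, see [KK]. Beyond standard probabilistic tools, everything we use is proved below.

## 2. Operations on labelled graphs

Write $N(v)$ for the neighbourhood of $v$, and $N[S]$ for $S$ together with all its neighbours.

To *remove* an active vertex is to delete it and flip the labels of its neighbours. Only active vertices may be removed. A labelled graph is good exactly when all its vertices can be removed in some order. Removal preserves balance, and it does not change whether a remaining vertex is terminal.

The first lemma removes a vertex while keeping some other vertex active.

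**Lemma 4.** *Let $x$ be active, let $b,c$ be non-adjacent neighbours of $x$, and let $w\notin\{x,b,c\}$ be adjacent to exactly one of $b,c$. Then we can remove either $x$ alone, or $b,c,x$ in this order, so that one of $b,c,w$ remains and is active.*

*Proof.* Suppose that removing $x$ alone would leave $b,c,w$ inactive. Then $b$ and $c$ are active now. They are non-adjacent, so we can remove both. This flips $x$ twice, so we can then remove $x$. Compared with removing $x$ alone, $w$ has been flipped once more, so it is active. ∎

To *contract* an edge $uv$, replace $u$ and $v$ by one vertex with label $\lambda(u)+\lambda(v)+1$. Join it to the vertices that were adjacent to exactly one of $u,v$. Contraction changes the parities of both $e(H)$ and $\sum\lambda$, so it preserves balance. It also preserves the degree parity of every other vertex.

**Lemma 5.** *If contracting an edge of $(H,\lambda)$ gives a good labelled graph, then $(H,\lambda)$ is good.*

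*Proof.* Take a valid ordering after contracting $uv$. Let $k_u$ and $k_v$ count the $H$-neighbours of $u$ and $v$ that precede the contracted vertex. Then $k_u+k_v\equiv\lambda(u)+\lambda(v)+1$. By symmetry, assume that $k_u\equiv\lambda(u)$ and $k_v+1\equiv\lambda(v)$. Replace the contracted vertex by $u$ followed by $v$. Both have the required parity, and the parity at every other vertex is unchanged. ∎

By repeated contraction, an induced tree $T$ becomes one vertex with label $\sum_{v\in T}\lambda(v)+|T|-1$. If disjoint induced trees are contracted, two of the resulting vertices are adjacent exactly when the number of edges between the two trees is odd.

### Eliminating vertices of low degree

Let $G$ be a graph and $j\in\{0,1\}$. Suppose that:

- $G$ has at most $j$ isolated edges;
- $L\subseteq V(G)$ contains every vertex of degree at most 1, and no connected subgraph on at most seven vertices contains three vertices of $L$;
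- $v_1,v_2,u$ are three vertices outside $N[L]$ that span only the edge $v_1v_2$.

When $j\equiv e(G)$, the first condition says exactly that (A) fails.

We build an initial segment $\Pi$ of an ordering. If $j=0$, start with $\Pi$ empty. If $j=1$, start with the ends of the isolated edge if there is one, and with $v_1,v_2$ otherwise.

Every component of $G[L]$ is a vertex or an edge. Treat each component that is not an isolated edge of $G$ as follows.

- If it is a vertex $x$, append $x$ to $\Pi$.
- If it is an edge, name its ends $x,x'$ so that $x'$ has a neighbour $y\notin L$. Append $x$ to $\Pi$. Call $x'y$ a *link* and $y$ a *partner*.

The links are disjoint by the assumption on $L$. Label each vertex of $G-\Pi$ by the parity of its number of neighbours in $\Pi$, and contract all links. Call the result $(H,\lambda)$ the *$j$-reduction* of $G$. It has three properties.

- **(R1)** The vertex $u$ is active.
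- **(R2)** Every uncontracted vertex of $H$ lies outside $L$, and is terminal exactly when its degree in $G$ is even.
- **(R3)** If $j\equiv e(G)$, then $(H,\lambda)$ is balanced. If $(H,\lambda)$ is good, then $G$ is even-degenerate.

The first two follow directly from the construction. For (R3), note that $\Pi$ spans exactly $j$ edges, and only its first two vertices can be adjacent. Before contraction, the number of edges plus the sum of the labels is congruent to $e(G)-j$, which gives balance. If $(H,\lambda)$ is good, Lemma 5 gives a valid ordering of $G-\Pi$. Appending it to $\Pi$ shows that $G$ is even-degenerate.

## 3. Proof of Theorem 3

The conditions are necessary. In a valid ordering the first vertex is active, the last is terminal, and the numbers of earlier neighbours sum to $e(H)$.

For sufficiency, put $\varepsilon=\delta^{800}$ and $\beta=\delta/4000$. Since $\delta\le1/2$,
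$$(\delta/2)^{360}\beta n\ge1000\varepsilon n\ge1000.\tag{1}$$
Say that $v$ *splits* a set $U$ if $U\setminus\{v\}$ contains at least $\delta|U|/2$ neighbours and at least $\delta|U|/2$ non-neighbours of $v$.

**Lemma 6.** *In a $\delta$-mixed $n$-vertex graph:*

*(i) if $|U|\ge4\varepsilon n$, then fewer than $2\varepsilon n$ vertices fail to split $U$;*

*(ii) every set of at least $\delta n/2$ vertices contains three vertices spanning exactly one edge.*

*Proof.* (i) Suppose that a set $X$ of $\lceil\varepsilon n\rceil\le2\varepsilon n$ vertices each have fewer than $\delta|U|/2$ neighbours in $U$. Then $|U\setminus X|\ge|U|/2$, and the density between $X$ and $U\setminus X$ is below $\delta$, a contradiction. The same argument applies to non-neighbours.

(ii) By (i), some vertex $b$ of the set splits it. Its neighbours and its non-neighbours in the set each number at least $\varepsilon n$. Hence some neighbour $w$ and some non-neighbour $c$ are non-adjacent. Then $b,c,w$ span only the edge $bw$. ∎

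Let $a$ be active and let $t\ne a$ be terminal. If fewer than $\delta n/2$ vertices are terminal, reserve $t$ for the last position and delete it without changing any label. This preserves balance, and a valid ordering of the rest extends to $H$. Every neighbour of $t$ switches between terminal and non-terminal.

We may therefore assume that at least $\delta n/2$ vertices are terminal. We keep $n$ for the original order of $H$, and apply Lemma 6 in the original graph.

### Step 1: embedding a chain

Let $r$ be the largest integer with $181+30r\le(1-2\beta)n$. Avoiding $a$ and $t$, we find a set $Y$ of size 180, a vertex $z$, and *classes* $C_1,\dots,C_r$ of size 30. They are all disjoint and have the following properties.

- **(P1)** Each class is independent. For $1\le|i-j|\le6$, the classes $C_i,C_j$ are completely joined if $|i-j|\in\{1,3\}$, and have no edges between them otherwise.
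- **(P2)** Put $A=C_1\cup\dots\cup C_6$. Then $Y=\{y_x:x\in A\}$ consists of terminal vertices, and the neighbours of $y_x$ in $A\cup Y\cup\{z\}$ are exactly $x$ and $z$.

List the positions to be filled in the order $Y,z,C_1,\dots,C_r$. Every requirement concerns two positions at distance at most 360. Prescribe a non-edge for every other pair at distance at most 360.

We fill the positions in order. After $i$ positions are filled, define $U_j$ for $j>i$ as the set of unused vertices, other than $a,t$, that have the adjacencies prescribed for position $j$ to the vertices already chosen. For $j\le180$, also require these vertices to be terminal. We maintain
$$|U_j|\ge(\delta/2)^h\beta n,$$
where $h$ is the number of filled positions among $j-360,\dots,j-1$.

This holds whenever $h=0$. Indeed, at least $2\beta n-2\ge\beta n$ vertices are always available, and initially at least $\delta n/2-2\ge\beta n$ available vertices are terminal.

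By (1), $|U_{i+1}|\ge1000\varepsilon n$. By Lemma 6(i), fewer than $720\varepsilon n$ vertices fail to split one of $U_{i+2},\dots,U_{i+361}$. Fill position $i+1$ with a vertex of $U_{i+1}$ that splits all these sets. This maintains the bound, so the embedding exists.

From now on, the name of a vertex set refers to its vertices that have not yet been removed.

### Step 2: removing the uncovered vertices

Let $B$ be the set of vertices outside the embedded structure, so $|B|\le3\beta n$. If fewer than $\delta n/3$ vertices are active, remove $a$. It has at least $2\delta n/3$ neighbours, so in either case at least $\delta n/3$ vertices are now active.

We remove $B$ in rounds. Each round removes one vertex $x\in B$ and at most five other vertices, and ends with at least $\delta n/3$ active vertices. The other vertices come from the union $W$ of the classes that are intact at the start of the round.

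There are at most $3\beta n$ rounds, and each touches at most five classes. Therefore
$$n-|W|\le181+3\beta n+150\cdot3\beta n\le\delta n/8.$$
So $W$ contains at least $\delta n/5$ active vertices at the start of a round. Throughout the round, every vertex has at least $2\delta n/3$ neighbours in $W$. A round has three parts.

**(a)** Make $x$ active, if it is not already. If $x$ has an active neighbour in $W$, remove that neighbour. Otherwise, the active vertices of $W$ and the set $N(x)\cap W$ are disjoint sets of size at least $\varepsilon n$. So there is an edge $gg'$ with $g$ in the first set and $g'$ in the second. Remove $g$ and then $g'$. This flips $x$ exactly once.

**(b)** By Lemma 6(ii), choose $b,c,w\in N(x)\cap W$ spanning only the edge $bw$. Remove $x$ using Lemma 4. This leaves an active vertex in $W$.

**(c)** If fewer than $\delta n/3$ vertices are active, remove that vertex. This flips at least $2\delta n/3$ labels, so at least $\delta n/3$ vertices are then active.

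When $B$ is empty, apply (a) once more, with the current intact classes, to a vertex $x\in C_r$. Now $C_r$ contains an active vertex. Each class has lost at most five vertices, and $Y\cup\{z\}$ is untouched.

### Step 3: sweeping along the chain

For $i=r,r-1,\dots,7$, stage $i$ empties $C_i$. It removes vertices only from the *window* $C_{i-6}\cup\dots\cup C_i$. At the start of the stage, the window contains an active vertex. We check below that each class is nonempty until its own stage.

While $C_i\neq\varnothing$, perform the following pass.

1. While $C_i$ has no active vertex, take the largest $j$ in the window such that $C_j$ has an active vertex, and remove one such vertex. All of $C_{j+1}$ was inactive and now becomes active, so $j$ strictly increases. This removes at most one vertex from each of $C_{i-6},\dots,C_{i-1}$.

2. Remove all but one of the active vertices of the independent set $C_i$. Remove the last one using Lemma 4, with any $b\in C_{i-1}$, $c\in C_{i-3}$ and $w\in C_{i-6}$. The hypotheses hold by (P1): $b$ and $c$ are non-adjacent and are joined to all of $C_i$, and $w$ is adjacent to $c$ but not to $b$.

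A pass leaves an active vertex in $C_{i-1}\cup C_{i-3}\cup C_{i-6}$. This vertex lies in both the current window and the next one, so the process can continue.

Each removal in the window flips either all of $C_i$ or none of it. After the first pass, all remaining vertices of $C_i$ are inactive. They therefore become active together in the second pass, which empties $C_i$.

Thus a stage removes at most four vertices from each of the six lower classes in its window. Before its own stage, a class loses at most $5+6\cdot4=29$ vertices, so it is nonempty. The same bound applies to $C_1,\dots,C_6$ throughout.

### Step 4: the absorber

Only $A\cup Y\cup\{z\}$ remains. The vertices of $Y$ are still terminal, so each is active exactly when its current degree is even.

Consider the remaining vertices $x\in A$ in turn. If $x$ is active, remove it. Otherwise remove $y_x$, which has degree 2, and then remove $x$.

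What remains is a star with centre $z$ and $\ell\ge0$ leaves, each with label 1. Balance gives $\ell+\lambda(z)\equiv\ell$, so $z$ is active. Remove $z$ and then the leaves. This proves Theorem 3. ∎

## 4. Dense random graphs

Fix any constant $p_0>0$. In this section $p_0\le p\le1-n^{-\kappa}$ and $n$ is large.

Let $n-2\le k\le n$ and $b\in\mathbb F_2^k$. By Fourier inversion, the probability that $G(k,p)$ has degree parity vector $b$ is
$$
2^{-k}\sum_{S\subseteq[k]}(-1)^{\sum_{i\in S}b_i}(1-2p)^{|S|(k-|S|)}
=\begin{cases}(1+o(1))2^{1-k}&\text{if }\sum b_i\equiv0,\\0&\text{otherwise.}\end{cases}\tag{2}
$$
Indeed, the terms with $S\ne\varnothing,[k]$ have total absolute value at most $2\big((1+|1-2p|^{k/2})^k-1\big)=o(1)$.

Property (B) forces no isolated vertex when $n$ is even, and exactly one when $n$ is odd. So (2) gives
$$\mathbb P(\mathrm B)=(1+o(1))\nu.\tag{3}$$

**Proposition 7.** *The probability that $G=G(n,p)$ is not even-degenerate and satisfies neither (A) nor (B) is $o(\mu+\nu)$.*

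*Proof.* Put $\delta=n^{-\kappa}/4$, so that $\min(p,q)\ge4\delta$. Call a vertex *small* if its degree in $G$ is below $5\delta n$. We first show that the following hold with probability $1-o(\mu+\nu)$.

- **(D1)** The density between any two disjoint sets of at least $n^{0.9}$ vertices lies in $[2\delta,1-2\delta]$.
- **(D2)** At most two vertices are small.
- **(D3)** If two vertices are small, then at least ten vertices have even degree.

Note that $\mu\ge q^{2n}\ge e^{-n\log n}$ and $\nu\ge(q/2)^n$. By Chernoff's inequality, (D1) fails with probability at most $2\cdot4^n\exp(-n^{1.8-\kappa}/8)=o(\mu)$.

Since $\delta=o(1)$ and $q\le1-p_0$,
$$\mathbb P\big(\mathrm{Bin}(n-3,p)<5\delta n\big)\le e^{o(n)}q^{n-o(n)}\le q^{0.9n}.$$
Hence (D2) fails with probability at most $n^3q^{2.7n}=o(\mu)$.

For (D3), choose two vertices and expose their edges. Both are small with probability at most $q^{1.8n}$. Only $O(n^9)$ degree parity vectors of the remaining graph give fewer than ten even degrees in $G$. By (2), (D3) fails with probability $O(n^{11}q^{1.8n}2^{-n})=o(\nu)$.

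Now assume that (D1)–(D3) hold and that (A) and (B) fail. We show that $G$ is even-degenerate.

We first delete at most two vertices, each of even degree when deleted, to obtain a graph $G'$ with at least ten vertices of even degree. If $G$ already has ten, put $G'=G$. Otherwise $G$ has at most one small vertex, and there are two cases.

- If some vertex of even degree is not small, delete it. At least $5\delta n-10$ vertices then have even degree.
- Otherwise, since (B) fails, there is a small vertex of positive even degree. Delete it. Its neighbours are not small and now have even degree. If fewer than ten vertices have even degree, delete one of these neighbours, as in the first case.

It suffices to show that $G'$ is even-degenerate. It has at most two vertices of degree below $4\delta n$. If $G'\ne G$, it has at most one such vertex, and hence no isolated edge. In either case (A) fails for $G'$.

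Let $L$ be the set of vertices of degree below $2\delta n$ in $G'$. Then $|L|\le2$ and $|N[L]|=o(n)$. Since $\delta^{800}n=4^{-800}n^{0.92}$, (D1) implies that $G'$ is $\delta$-mixed. Lemma 6(ii) gives $v_1,v_2,u\notin N[L]$ spanning only the edge $v_1v_2$. Let $(H,\lambda)$ be the $j$-reduction of $G'$ with $j\equiv e(G')$.

The reduction deletes or contracts at most five vertices. By (D1), $H$ is also $\delta$-mixed. By (R1)–(R3), it is balanced, $u$ is active, and at least five vertices are terminal.

Every uncontracted vertex has degree at least $2\delta n-5$. If there is a link $x'y$, then $|L|=2$, so $\deg_{G'}y\ge4\delta n$. Since $\deg_{G'}x'<2\delta n$, the contracted vertex has degree at least $2\delta n-5$ as well.

By Theorem 3, $(H,\lambda)$ is good, and (R3) completes the proof. ∎

## 5. Sparse random graphs

Put $d=np$. In this section $\frac{\log n}{2n}\le p\le p_0$, so $d\to\infty$ and $n\le e^{2d}$.

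For a binomial variable $Z$ with mean $M$, we use the Chernoff bound $e^{-M}(eM/t)^t$. It bounds $\mathbb P(Z\ge t)$ when $t\ge M$, and $\mathbb P(Z\le t)$ when $0<t\le M$.

Set $\gamma=10^{-3}$. Choose a constant $0<\eta\le10^{-3}$ so small that
$$M\le512\eta d\quad\Longrightarrow\quad\mathbb P(Z\ge\gamma d/40)\le e^{-5d}.\tag{4}$$
Put $\delta=\eta^2/32$. Finally, choose $p_0$ sufficiently small in terms of $\eta$, and let $n$ be large.

**Lemma 8.** *Let $(H_0,\lambda)$ be a labelled graph on at most $n$ vertices, and let $P$ be a set of at least $n/2$ of its vertices. Suppose that every vertex has between $\gamma d$ and $16d$ neighbours in $P$, and at most 12 outside $P$. Suppose also that some $u\notin P$ is active.*

*Let $G_1,G_2$ be independent binomial random graphs on $P$ with edge probability $\eta p$, and put $H=H_0\cup G_1\cup G_2$. Then the probability that $(H,\lambda)$ is balanced but not good is $O(e^{-3d})$.*

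*Proof.* We partition $H$ into induced trees and apply Theorem 3 after contracting them. Put $s=\lfloor\sqrt{\eta/p}\rfloor$. Then $\eta/2\le s^2p\le\eta$, $s=o(n)$ and $ds\le n\sqrt{p_0}$.

**Step 1: a long path.** Run depth-first search in $G_1$, using a uniformly random priority order on $P$. The vertex on top of the stack queries unvisited vertices until it finds a neighbour, which is pushed onto the stack. If there is none, the top vertex is popped and declared finished. When the stack is empty, the first unvisited vertex is pushed. Stop when the stack, which is always a path, has $\lceil(1-\eta)|P|\rceil$ vertices.

Suppose that this never happens. At some moment the finished and unvisited sets have equal size, which is then at least $\eta n/4$. No edge of $G_1$ joins them. Such a pair of sets exists with probability at most $4^n\exp(-\eta^3nd/16)\le e^{-n}$.

Condition on success. By symmetry, the path is a uniformly random sequence of distinct vertices of $P$. Every non-consecutive pair on it is either unqueried or a known non-edge of $G_1$.

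Cut the path into *blocks* of $s$ consecutive vertices, discarding the remainder. At most $2\eta|P|$ vertices of $P$ lie in no block. Call a block *clean* if it induces a path in $H$.

**Step 2: neighbours in clean blocks.** For $v\in V(H)$, let $D_v=N_{H_0}(v)\cap P$. Call a member of $D_v$ *useful* if it lies in a clean block containing no other member of $D_v$. We claim that with probability $1-O(e^{-3d})$,
$$\text{for every }v,\text{ all but at most }\gamma d/10\text{ members of }D_v\text{ are useful.}\tag{5}$$

Fix $v$, and reveal the positions of the members of $D_v$ one at a time. Let $Z_1$ count those that land outside the blocks, or in a block containing an earlier member. Each does so with conditional probability at most
$$\frac{2\eta|P|+16ds}{|P|-16d}\le3\eta.$$

Next reveal, one block at a time, the other vertices of the blocks that contain exactly one member of $D_v$. Let $Z_2$ count those blocks that span an edge of $H_0$. Each new vertex is uniform among at least $|P|-16ds\ge n/4$ choices. So each block is counted with conditional probability at most
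$$\binom s2\frac{16d}{n/4}\le32\eta.$$

Finally, let $Z_3$ count those of the same blocks that have a chord in $G_1\cup G_2$. Given the whole search, these events are independent, and each has probability at most $s^2\eta p\le\eta$.

Each $Z_i$ is therefore stochastically dominated by $\mathrm{Bin}(\lfloor16d\rfloor,32\eta)$. At most $2Z_1+Z_2+Z_3$ members of $D_v$ are not useful. Now (4) and a union bound over $v$ prove the claim.

**Step 3: a partition into induced trees.** Expose all of $G_1$, and expose $G_2$ inside the blocks. This determines the clean blocks $Q_1,\dots,Q_m$. Then expose all remaining pairs of $G_2$, except those joining two different clean blocks.

By the claim and (4), with probability $1-O(e^{-3d})$, statement (5) holds and the exposed edges of $G_1\cup G_2$ have maximum degree at most $\gamma d/10$. Fix such an outcome. The unexposed pairs are still independent edges of $G_2$, each with probability $\eta p$.

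Let $R$ be the set of vertices of $H$ outside the clean blocks. Each vertex of $P\cap R$ belongs to at least $\gamma d$ of the sets $D_v$. By (5), each $D_v$ contains at most $\gamma d/10$ vertices of $R$. Hence $|P\cap R|\le n/10$, and
$$m\ge0.4n/s\ge d/\sqrt p.\tag{6}$$

Every $v\in R$ has exactly one $H$-neighbour in each of at least $0.8\gamma d$ clean blocks. It has at most $0.2\gamma d+12$ neighbours in $R$. We can therefore greedily assign each $v\in R$ to such a block, so that adjacent vertices of $R$ receive different blocks. There are always at least two choices. Each block, together with the vertices assigned to it, induces a tree.

Assign $u$ last. Since $\lambda(u)=0$, adding $u$ to a tree flips the label that the tree receives on contraction. If some tree has label 0 before $u$ is added, put $u$ in a different tree. Otherwise, any choice creates a tree with label 0.

Contract all the trees. The resulting labelled graph $K$ has $m$ vertices. Its labels are determined by the exposed information, and it has an active vertex.

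**Step 4: the contracted graph.** Call a pair $ij$ *free* if at least $s^2/2$ of the pairs between $Q_i$ and $Q_j$ are non-edges of $H_0\cup G_1$. Each block sends at most $17ds$ edges of $H_0\cup G_1$ to other blocks. By (6), each $i$ lies in at most $34d/s\le85pm$ pairs that are not free.

The edges of $K$ are independent, because they depend on disjoint sets of unexposed pairs. For a free pair, the edge indicator is a constant plus $\mathrm{Bin}(h,\eta p)$ modulo 2, where $s^2/2\le h\le s^2$. This binomial is odd with probability
$$\tfrac12\big(1-(1-2\eta p)^h\big)\in[\eta^2/8,\,1/2].$$
So each free pair is an edge of $K$ with probability in $[4\delta,1-4\delta]$.

We may assume that $85p_0\le\delta^{800}/2$. Then at least half of the pairs between any two disjoint sets of at least $\delta^{800}m$ vertices are free. Also, each vertex lies in at least $m/2$ free pairs. By Chernoff's inequality, $K$ is $\delta$-mixed and has minimum degree at least $\delta m$, except with probability
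$$4^me^{-\Omega(m^2)}+me^{-\Omega(m)}.$$

Next take a matching of at least $m/4$ free pairs, and condition on all other pairs of $K$. Choose one end of each matching pair. These ends are terminal independently, each with probability at least $4\delta$. So $K$ has at least two terminal vertices, except with probability $e^{-\Omega(m)}$.

The implied constants depend only on $\eta$. By (6), these failure probabilities total at most $e^{-3d}$ when $p_0$ is small enough.

Outside these events, if $(H,\lambda)$ is balanced, then $K$ is balanced and hence good by Theorem 3. Lemma 5 then shows that $(H,\lambda)$ is good. ∎

**Proposition 9.** *For $\frac{\log n}{2n}\le p\le p_0$, the probability that $G=G(n,p)$ is not even-degenerate and does not satisfy (A) is $o(\min\{\mu,1\})$.*

*Proof.* We have $\mu\ge\frac13nd\,e^{-2.1d}$ and $n\le e^{2d}$. It therefore suffices to bound the probability by $O(nd^6e^{-2.7d})$.

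Write $G=G_0\cup G_1\cup G_2$, where the three graphs are independent binomial random graphs. The graphs $G_1,G_2$ have edge probability $\eta p$. The graph $G_0$ has edge probability $p'$, where $(1-p')(1-\eta p)^2=1-p$, so that $(1-2\eta)p\le p'\le p$. Let
$$L=\{v:\deg_{G_0}v<2\gamma d\},\qquad L^+=\{v:\deg_{G_0}v<5\gamma d\}.$$
For $0.99n\le k\le n$, the Chernoff bound gives
$$\mathbb P\big(\mathrm{Bin}(k,p')\le5\gamma d\big)\le e^{-0.9d}.\tag{7}$$

The following hold except with probability $O(nd^6e^{-2.7d})$.

- **(S1)** $\Delta(G)\le8d$ and $\Delta(G_1\cup G_2)\le\gamma d/10$.
- **(S2)** No connected subgraph of $G$ on at most seven vertices contains three vertices of $L^+$.
- **(S3)** $|L|\le1/p$.
- **(S4)** Every set of at least $n/2$ vertices spans an edge of $G_0$.

Indeed, (S1) fails with probability $O(e^{-3d})$, by the Chernoff bound and (4).

For (S2), the expected number of trees in $G$ on at most seven vertices is $O(nd^6)$. Given such a tree and three of its vertices, apply (7) to their $G_0$-edges leaving the tree. These edges are independent of the edges of the tree, and contribute a factor $e^{-2.7d}$.

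For (S3), put $\ell=\lceil1/p\rceil=o(n)$. By (7), the failure probability is at most
$$\binom n\ell e^{-0.9d\ell}\le(ed\,e^{-0.9d})^\ell\le e^{-n/2}.$$
Finally, (S4) fails with probability at most $2^ne^{-\Omega(nd)}$.

We now construct the reductions of $G$ while exposing only part of $G_1\cup G_2$.

1. Expose $G_0$, and then all edges meeting $L$. This determines the isolated edges of $G$. Choose the links and partners.
2. Choose an edge $v_1v_2$ of $G_0$ outside $N_G[L]$, and expose all edges meeting its ends.
3. Choose $u\notin N_G[L\cup\{v_1,v_2\}]$. Expose all edges meeting $u$ or a partner.

Under (S1)–(S4), these choices are possible, because $|N_G[L]|\le3\gamma n$ and $\Delta(G)\le8p_0n$.

Let $P$ be the set of vertices other than $v_1,v_2,u$, the partners and the vertices of $L$. The graphs $G_1[P]$ and $G_2[P]$ are unexposed. Fix $j\in\{0,1\}$ such that $G$ has at most $j$ isolated edges. The $j$-reduction has the form
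$$H=H_0\cup G_1[P]\cup G_2[P],$$
where $H_0[P]=G_0[P]$, and both $H_0$ and the labels are determined by the exposed information.

We check that (S1)–(S4) imply the hypotheses of Lemma 8.

- By (S3), $|P|\ge n-2/p-3\ge n/2$. By (R1), $u$ is active.
- By (S2), a vertex of $G$ is adjacent to at most two vertices of $L$ and at most one partner. So it has at most six neighbours outside $P$. A vertex of $H_0$ therefore has at most 12.
- An uncontracted vertex lies outside $L$, so it has between $2\gamma d-6$ and $8d$ neighbours in $P$ in the graph $H_0$.
- For a link $x'y$, (S2) gives $y\notin L^+$, and (S1) gives $\deg_Gx'\le3\gamma d$. So the contracted vertex has between $2\gamma d-6$ and $16d$ neighbours in $P$.

The hypotheses of Lemma 8 depend only on the exposed information. Condition on that information alone, and apply the lemma whenever they hold, for each admissible $j$. The probability that they hold and some reduction is balanced but not good is $O(e^{-3d})$.

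If (A) fails, then the value $j\equiv e(G)$ is admissible and its reduction is balanced. Outside the exceptional events above, this reduction is good, so $G$ is even-degenerate by (R3). ∎

## 6. Proof of Theorems 1 and 2

We first show that throughout the range of Theorem 2,
$$\mathbb P(\mathrm A)=(1+o(1))\big(1-e^{-\mu}(1+\mu/2)\big).\tag{8}$$

Let $X$ be the number of isolated edges, so that $\mathbb EX=\mu$. Write $(X)_k$ for the falling factorial. For fixed $k\ge0$,
$$\mathbb E(X)_k=\frac{(n)_{2k}}{2^k}\,p^kq^{2k(n-k-1)},$$
$$\mathbb E\big[(X)_k(-1)^{e(G)}\big]=(-1)^k(1-2p)^{\binom{n-2k}2}\,\mathbb E(X)_k=o\big(\mathbb E(X)_k\big).\tag{9}$$
By passing to subsequences, it suffices to treat three cases.

*Case $\mu\to0$.* Here $\mathbb E(X)_2\le\mu^2q^{-4}=o(\mu)$. This is clear if $q\ge1/2$, and otherwise follows from $\mu q^{-4}\le n^22^{8-2n}$. Also
$$\big|\mathbf 1_{\mathrm A}-X\mathbf 1_{\{e(G)\text{ even}\}}\big|\le(X)_2.$$
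So (9) with $k=1$ gives $\mathbb P(\mathrm A)\sim\mu/2$, which is (8).

*Case $\mu\to\mu_0\in(0,\infty)$.* Here $p\to0$, so $\mathbb E(X)_k\to\mu_0^k$. By (9), each parity of $e(G)$ has probability tending to $1/2$, and the factorial moments have the same limits conditional on either parity. By the method of moments, both conditional laws of $X$ converge to the Poisson law with mean $\mu_0$. Hence
$$1-\mathbb P(\mathrm A)=\mathbb P(X=0)+\mathbb P(X=1,\ e(G)\text{ odd})\to e^{-\mu_0}(1+\mu_0/2).$$

*Case $\mu\to\infty$.* Again $p\to0$, so $\mathbb E(X)_2\sim\mu^2$. Chebyshev's inequality gives $\mathbb P(X\ge2)\to1$.

This proves (8). In particular, $\mathbb P(\mathrm A)=\Theta(\min\{\mu,1\})$.

Let $p_0$ be the constant of Section 5. If $p\le p_0$, then $\nu\le n2^{2-n}=o(\min\{\mu,1\})$. Proposition 9 gives $F(n,p)\sim\mathbb P(\mathrm A)$, and both assertions of Theorem 2 follow.

If $p\ge p_0$, then $\mu\to0$. Summing over the choice of an isolated edge gives
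$$\mathbb P(\mathrm A\cap\mathrm B)\le\mu\cdot\mathbb P\big(G(n-2,p)\text{ satisfies (B)}\big)=o(\mu).$$
By (3), (8) and Proposition 7,
$$F(n,p)=\mathbb P(\mathrm A\cup\mathrm B)+o(\mu+\nu)=(1+o(1))(\mu/2+\nu).$$
This completes the proof of Theorem 2. The last argument works for any positive constant $p_0$, so it also proves Theorem 1. ∎
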